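\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title{Differential operators on equivariant embeddings of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reductive group, algebraic monoid, compactification, differential
operator, simple ring, Bernstein--Sato polynomial}
\subjclass{16S32, 14M27, 20M32}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ts}{\mathfrak{t}^{*}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
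\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\begin{document}

\begin{abstract}
Let $M$ be a normal affine equivariant embedding of a connected reductive
group $G$, i.e., a normal reductive monoid, and let $\D(M)$ be its ring of
differential operators. We give a necessary and sufficient condition for
$\D(M)$ to be simple. It involves the facets of the weight cone and the
coinvariant algebras of reflection subgroups of the Weyl group, and it fails for
some monoids of dimension~5. We also find all $\D(M)$-submodules of $\CC[G]$,
show that $\CC[M]$ is always a simple module, and extend the Cayley identity
from matrices to~$M$. The results apply locally to normal compactifications
of~$G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\CC$. Timashev \cite{Tim} described
the closure $X$ of $G$ in the space of operators of a projective representation.
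Near a closed orbit, $X$ is the product of an affine space and a reductive
monoid. If $X$ is normal, then this monoid is determined by the cone of the
weight polytope at a vertex. So one would like to read the properties of the
singularities of $X$ off these cones.

The ring $\D(Y)$ of differential operators is a sensitive invariant of a
singular affine variety~$Y$. If $Y$ is smooth, then $\D(Y)$ is a simple ring and
$\CC[Y]$ is a simple $\D(Y)$-module. Both properties fail for the cubic cone
\cite{BGG}, and even for some log terminal singularities \cite{Mal}. They hold
for normal toric varieties \cite{Mus}, \cite{MVdB}, for the classical rings of
invariants \cite{LS1}, and for the basic affine space \cite{BBP}, \cite{LS2}. On
the commutative side, cotangent bundles of group compactifications are studied in
\cite{Aff}.

We settle both questions for an arbitrary normal reductive monoid~$M$. The module
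$\CC[M]$ is always simple. This follows from a description of all
$\D(M)$-submodules of $\CC[G]$ (Theorem~\ref{submod}). The ring $\D(M)$ need not
be simple. Our main result (Theorem~\ref{simple}) says that it is simple iff, for
every infinitesimal character $\xi$, a certain product of facet normals is nonzero
in the coinvariant algebra of the stabilizer of $\xi$ in the Weyl group. We also
compute the Bernstein--Sato polynomial of every character of $M$
(Theorem~\ref{cayley}).

The closest earlier work is that of Musson and Van den Bergh \cite{Mus},
\cite{MVdB} on tori, where ideals are governed by the regions of a hyperplane
arrangement. For a non-abelian group two new effects appear. The hyperplanes are
displaced by amounts depending on $\rho$, which may produce thin regions. On the
other hand, a singular infinitesimal character can sometimes escape from such a
region. To handle this we use Kostant's algebras $(\End V\otimes U(\g))^G$
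\cite{Kos} and Bernstein's trace formula \cite{Ber}. The construction in
\S\ref{escape} imitates compositions of wall-crossing functors and the
Bott--Samelson bimodules of Soergel \cite{Soe}. The picture of paths crossing two
kinds of hyperplanes is borrowed from Webster's description \cite{Web} of the
Coulomb branches of \cite{BFN}. The theorems of the last three papers are not used.

The paper is organized as follows. Notation is collected in \S\ref{not}, and the
hyperplane arrangement of a monoid is introduced in \S\ref{arr}. In \S\ref{traces}
we obtain restrictions on the operators in $\D(M)$, and in \S\ref{constr} we
construct such operators. These two tools are applied to submodules in
\S\ref{modules} and to ideals in \S\S\ref{criterion},\ref{escape}. We pass to
compactifications in \S\ref{proj} and finish with examples in \S\ref{examples}.

\begin{Remark}
Normality is assumed throughout. We obtain nothing for non-normal embeddings, and
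the problem of decomposing tensor products, on which the normality criterion of
\cite{Tim} depends, is not solved here.
\end{Remark}

\section{Notation}\label{not}

\noindent
$T\subseteq G$ is a maximal torus, $\X$ is its character lattice,
$E=\X\otimes\RR$, and $\ts=\X\otimes\CC$. Cocharacters, and in particular the
coroots $\alpha^{\vee}$, are regarded as linear forms on $\ts$.\\
$\Delta\supseteq\Delta^{+}$ are the roots and the positive roots, and $\rho$ is
the half-sum of $\Delta^{+}$.\\
$W$ is the Weyl group. We fix a $W$-invariant Euclidean norm on $E$.\\
$C\subseteq E$ is the closed positive chamber, and $\X^{+}=\X\cap C$.\\
$d=\prod_{\alpha>0}\alpha^{\vee}$, so that $\dim V(\lambda)=d(\lambda+\rho)/d(\rho)$
for the simple module $V(\lambda)$.\\
$\CC[G]_{(\lambda)}$ is the span of the matrix elements of $V(\lambda)$.\\
$P_{\mu\lambda}:\CC[G]_{(\lambda)}\to\CC[G]_{(\mu)}$ are the blocks of an operator
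$P$ on $\CC[G]$.\\
$U(\g)$ is the algebra of left-invariant differential operators, so that
$\D(G)=\CC[G]\,U(\g)=U(\g)\,\CC[G]$.\\
$\Z=\D(G)^{G\times G}$ is the center of $U(\g)$. We identify it with $\CC[\ts]^W$
in such a way that $z$ acts on $\CC[G]_{(\lambda)}$ by the scalar $z(\lambda+\rho)$.\\
$P\mapsto P^{\natural}$ is the $(G\times G)$-equivariant projection $\D(G)\to\Z$.

The trace of a diagonal block is $(G\times G)$-invariant, whence
\begin{equation}\label{natural}
P^{\natural}(\lambda+\rho)=\tr P_{\lambda\lambda}/(\dim V(\lambda))^2,
\qquad\lambda\in\X^{+}.
\end{equation}
If $b$ is a matrix element of a module $V$, then $b_{\mu\lambda}=0$ unless
$\mu-\lambda$ is a weight of $V$. A weight $\lambda$ is \emph{deep} if all
$\alpha^{\vee}(\lambda)$, $\alpha>0$, are large enough for the data at hand. In
this case $V\otimes V(\lambda)=\bigoplus_{\omega}V(\lambda+\omega)$, where $\omega$
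runs over the weights of $V$ with multiplicities.

For $\xi\in\ts$, the stabilizer $W_{\xi}$ is generated by the reflections
$s_{\alpha}$ with $\alpha^{\vee}(\xi)=0$. The \emph{coinvariant algebra} $H_{\xi}$
is the quotient of $\CC[\ts]$ by the ideal generated by the $W_{\xi}$-invariants
vanishing at $0$. It is a finite-dimensional local algebra. It has a unique
minimal nonzero ideal, which is spanned by the $W_{\xi}$-skew element
\[
d_{\xi}=\prod_{\alpha>0,\ \alpha^{\vee}(\xi)=0}\alpha^{\vee}
\]
(see \cite{St} for these facts). For a polynomial $F$, let $[F]_{\xi}\in H_{\xi}$
be the class of $y\mapsto F(\xi+y)$. Then $[d]_{\xi}$ is a nonzero multiple of
$d_{\xi}$, and therefore
\begin{equation}\label{socle}
u(\xi)\ne0\iff[du]_{\xi}\ne0,\qquad u\in\CC[\ts].
\end{equation}

\section{The arrangement of a monoid}\label{arr}

Let $M$ be a normal affine $(G\times G)$-equivariant embedding of $G$. By
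\cite{Vin}, \cite{Rit}, \cite[\S\S5,8]{Tim},
\[
\CC[M]=\bigoplus_{\lambda\in\X\cap\Sigma}\CC[G]_{(\lambda)},\qquad
\Sigma=\{\lambda\in C\mid\gamma_1(\lambda)\ge0,\dots,\gamma_r(\lambda)\ge0\}.
\]
Here $\Sigma$ is a solid cone, and the $\gamma_i$ are primitive antidominant
cocharacters. They cut out those facets of $\Sigma$ which do not lie in the walls
of $C$. Put
\[
\Gamma=W\gamma_1\cup\dots\cup W\gamma_r .
\]
Since $(w\gamma_i)(\lambda)\ge\gamma_i(\lambda)$ for $\lambda\in C$, this is the
set of primitive inner normals to the facets of the convex cone $W\Sigma$.

Summing the $W$-orbit of an interior lattice point of $\Sigma$, we get a character
$\chi$ of $G$ with $\gamma(\chi)>0$ for all $\gamma\in\Gamma$. Fix such a $\chi$.
Its existence shows that no element of $\Gamma$ is proportional to another one or
to a coroot. Moreover $\CC[G]=\CC[M][\chi^{-1}]$, whence \cite[15.5.5]{MR}
\[
\D(M)=\{P\in\D(G)\mid P\,\CC[M]\subseteq\CC[M]\}.
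\]
This ring contains $\Z$ and the vector fields of $\g\oplus\g$.

For $\gamma\in\Gamma$ and $\xi\in\ts$ we set
\begin{gather*}
h(\gamma)=\tfrac12\sum_{\alpha>0}|\gamma(\alpha)|,\qquad
l_{\gamma}(\xi)=\gamma(\xi)+h(\gamma),\\
\Gamma^{+}(\xi)=\{\gamma\mid l_{\gamma}(\xi)\in\ZZ_{\ge0}\},\qquad
\Gamma^{-}(\xi)=\{\gamma\mid l_{\gamma}(\xi)\in\ZZ_{<0}\}.
\end{gather*}
Clearly $l_{w\gamma}(w\xi)=l_{\gamma}(\xi)$ and
$l_{\gamma_i}(\lambda+\rho)=\gamma_i(\lambda)$. Hence all $l_{\gamma}$ are integral
on $\rho+\X$, and for $\lambda\in\X^{+}$
\begin{equation}\label{inside}
\lambda\in\Sigma\iff\Gamma^{+}(\lambda+\rho)=\Gamma .
\end{equation}

We shall use the following observation.
\begin{itemize}
\item[$(*)$] For $j\in\ZZ$, the deep weights $\lambda$ with $\gamma_i(\lambda)=j$
and with all other $\gamma_{i'}(\lambda)$ large are Zariski dense in the hyperplane
$\{\gamma_i=j\}$.
\end{itemize}
Indeed, the hyperplane contains a lattice point, because $\gamma_i$ is primitive.
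One may add to it any lattice point lying far inside the $i$-th facet of $\Sigma$.

\section{Traces}\label{traces}

Let $V$ be a $G$-module with matrix elements $b_{ij}$ in some basis, and put
$a_{ij}(g)=b_{ij}(g^{-1})$. We begin with a known formula.

\begin{lemma}[cf.\ \cite{Ber}]\label{bern}
For $z\in\Z$, the operator $\tau=\sum_{i,j}a_{ji}\,z\,b_{ij}$ belongs to $\Z$, and
\[
d(\xi)\,\tau(\xi)=\sum_{\omega}d(\xi+\omega)\,z(\xi+\omega),
\]
where $\omega$ runs over the weights of $V$ with multiplicities.
\end{lemma}
\begin{proof}
The tensor $\sum a_{ji}\otimes b_{ij}$ is $(G\times G)$-invariant, so $\tau\in\Z$.
Apply $\tau$ to the character of $V(\lambda)$ and evaluate at the identity. The
result is the value at the identity of $z$ applied to the character of
$V\otimes V(\lambda)$. For deep $\lambda$ this gives the formula at
$\xi=\lambda+\rho$, and such points are Zariski dense.
\end{proof}

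The next lemma extends it to arbitrary operators. Its point is that no
denominators other than $d$ occur.

\begin{lemma}\label{trace}
For $P,Q\in\D(G)$ there are polynomials $f_{\omega}\in\CC[\ts]$, $\omega\in\X$,
almost all zero, such that for deep $\lambda$
\begin{equation}\label{f}
f_{\omega}(\lambda+\rho)=
\frac{\tr(Q_{\lambda,\lambda+\omega}P_{\lambda+\omega,\lambda})}
{\dim V(\lambda)\dim V(\lambda+\omega)} .
\end{equation}
They satisfy $f_{w\omega}(w\xi)=f_{\omega}(\xi)$ and
\begin{equation}\label{QzP}
d(\xi)\,(QzP)^{\natural}(\xi)=
\sum_{\omega\in\X}d(\xi+\omega)\,f_{\omega}(\xi)\,z(\xi+\omega),
\qquad z\in\Z,\ \xi\in\ts .
\end{equation}
\end{lemma}
\begin{proof}
We show that the right side of \eqref{f} is polynomial in $\lambda$. Put
$\mu=\lambda+\omega$, and let $\Pi_{\mu}$ be the projector onto $\CC[G]_{(\mu)}$.
By linearity we may take $P=bu_1$ and $Q=u_2a$, where $a,b\in\CC[G]$ and
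$u_1,u_2\in U(\g)$. The numerator is then the trace of $\Pi_{\lambda}a\Pi_{\mu}bu$
on $\CC[G]_{(\lambda)}$, where $u=u_1u_2$. It does not change under simultaneous
left translations of $a$ and $b$. After averaging, it therefore suffices to replace
$a\otimes b$ by a left-invariant tensor $\sum_ka_{ik}\otimes b_{kj}$ coming from
some module $V$.

Let $\pi_{\mu}$ be the isotypic projector of $V\otimes V(\lambda)$, regarded as a
matrix with entries in $\End V(\lambda)$. The operator
$\sum_ka_{ik}\Pi_{\mu}b_{kj}$ takes the function $\langle v^{*},gv\rangle$ to
$\langle v^{*},g(\pi_{\mu})_{ij}v\rangle$. Hence the numerator equals
\[
\dim V(\lambda)\cdot\tr_{V\otimes V(\lambda)}(\pi_{\mu}\varphi),
\]
where $\varphi\in\End V\otimes U(\g)$ is the tensor product of a matrix unit and
$u$. Averaging again, we may assume that $\varphi$ is $G$-invariant. Now the right
side of \eqref{f} is the trace of $\varphi$ on the weight $\mu$ part of the space
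of $\mathfrak{n}^{-}$-coinvariants of $V\otimes V(\lambda)$, where
$\mathfrak{n}^{-}$ is spanned by the negative root vectors.

The map $v\mapsto v\otimes v_{\lambda}$, with $v_{\lambda}$ a highest weight
vector, takes $V$ onto the coinvariants. For deep $\lambda$ it is bijective, as the
dimensions agree. By the Poincar\'e--Birkhoff--Witt theorem,
$\varphi(v\otimes v_{\lambda})=\sum_kc_k(\lambda)\,A_kv\otimes u_k^{-}v_{\lambda}$
with polynomials $c_k$ and fixed $A_k\in\End V$, $u_k^{-}\in U(\mathfrak{n}^{-})$.
In the coinvariants, $u_k^{-}$ can be moved to the first factor by the antipode.
So $\varphi$ acts on $V$ by a matrix polynomial in $\lambda$, and $f_{\omega}$ is
the trace of its block of weight $\omega$.

By \eqref{natural}, formula \eqref{QzP} holds at $\xi=\lambda+\rho$ for deep
$\lambda$, hence everywhere. It determines the $f_{\omega}$ uniquely, because for
general $\xi$ the relevant points $\xi+\omega$ lie in distinct $W$-orbits.
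Replacing $\xi$ by $w\xi$ in \eqref{QzP} gives the asserted symmetry.
\end{proof}

\begin{lemma}\label{barrier}
Keep the above notation, and let $\gamma\in\Gamma$, $j\in\ZZ$, $N\in\ZZ_{\ge0}$.
The polynomial $f_{\omega}$ vanishes on the hyperplane $\{l_{\gamma}=j\}$ in each
of the following cases:
\begin{enumerate}
\item $P\in\D(M)$ and $j+\gamma(\omega)<0\le j$;
\item $Q\chi^{-N}\in\D(M)$ and $j<0\le j+\gamma(\omega+N\chi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the symmetry of $f_{\omega}$ we may assume $\gamma=\gamma_i$. Take $\lambda$ as
in $(*)$. In case (1), $\lambda\in\Sigma$ and $\lambda+\omega\notin\Sigma$, so
$P_{\lambda+\omega,\lambda}=0$. In case (2), $\lambda+\omega+N\chi\in\Sigma$ and
$\lambda\notin\Sigma$, so $Q_{\lambda,\lambda+\omega}=0$. It remains to
apply~\eqref{f}.
\end{proof}

\section{A construction of operators}\label{constr}

Fix $G$-modules $V_1,\dots,V_n$ and an integer $N\ge0$. A \emph{chain} is a
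sequence $\eta=(\eta_0,\dots,\eta_n)$ in $\ts$ whose steps $\eta_k-\eta_{k-1}$ are
weights of $V_k$. Its \emph{multiplicity} is the product of the multiplicities of
these weights. We write $\eta+y$ for the chain translated by $y\in\ts$.

We call a chain \emph{descending} if some $\gamma$ lies in
$\Gamma^{+}(\eta_0)\cap\Gamma^{-}(\eta_n)$, and \emph{ascending} if some $\gamma$
lies in $\Gamma^{-}(\eta_0)\cap\Gamma^{+}(\eta_n+N\chi)$. In either case all chains
$\eta+y$ with $\gamma(y)=0$ have the same property. They form an affine subspace,
which we call a descending, resp.\ ascending, \emph{flat}. There are finitely many
flats, and $W$, acting diagonally, permutes those of each kind.

Let $b^k$ be a matrix element of $V_k$, and let $a^k$ be the element paired with it
in Lemma~\ref{bern} (that is, $a_{ji}$ for $b_{ij}$). Regard $\Z^{\otimes(n+1)}$ as
the algebra of $W^{n+1}$-invariant polynomials on $(\ts)^{n+1}$. For
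$p=z_0\otimes\dots\otimes z_n$ put
\[
P(p)=z_nb^nz_{n-1}\cdots z_1b^1z_0,\qquad
Q(p)=z_0a^1z_1\cdots z_{n-1}a^nz_n\,\chi^{-N},
\]
and extend these definitions linearly in $p$.

\begin{lemma}\label{ops}
If $p$ vanishes on all descending chains, then $P(p)\in\D(M)$. If $q$ vanishes on
all ascending chains, then $Q(q)\in\D(M)$. For any $p,q$, the sum
$u=\sum Q(q)\chi^NP(p)$ over all choices of $b^1,\dots,b^n$ among the $b_{ij}$
belongs to $\Z$, and
\begin{equation}\label{chains}
d(\xi)\,u(\xi)=\sum_{\eta_0=\xi}d(\eta_n)\,p(\eta)\,q(\eta),
\end{equation}
where chains are counted with multiplicities.
\end{lemma}
\begin{proof}
The block $P(p)_{\mu\lambda}$ is a sum over chains
$\eta=(\lambda_0+\rho,\dots,\lambda_n+\rho)$ with $\lambda_k\in\X^{+}$,
$\lambda_0=\lambda$, $\lambda_n=\mu$. The term of $\eta$ is $p(\eta)$ times a
product of blocks of the $b^k$. If $\lambda\in\Sigma$ and $\mu\notin\Sigma$, then
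all these chains are descending by \eqref{inside}. This proves the first assertion,
and the second one is proved in the same way. For the last one, apply
Lemma~\ref{bern} to $V_n,\dots,V_1$ in turn.
\end{proof}

Say that a chain $\eta$ is \emph{related} to a chain $\zeta$ if $\eta_0=\zeta_0$
and $\eta_k\in W\zeta_k$ for all $k$.

\begin{lemma}\label{cutoff}
For any chain $\zeta$ there is $p_0\in\Z^{\otimes(n+1)}$ with $p_0(\zeta)\ne0$
which vanishes
\begin{enumerate}
\item on every flat none of whose $W$-translates contains a chain related
to~$\zeta$;
\item to any prescribed order at the chains that start at $\zeta_0$ and are not
related to $\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
These flats and chains form a closed set which does not meet the orbit
$W^{n+1}\zeta$. Invariants of a finite group separate disjoint closed stable sets.
Take a high power of a separating invariant.
\end{proof}

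\section{Submodules and the Cayley identity}\label{modules}

The spaces $\CC[G]_{(\lambda)}$ are pairwise non-isomorphic simple
$(\g\oplus\g)$-modules, so every $\D(M)$-submodule of $\CC[G]$ is a sum of some of
them. Hence the following theorem describes all submodules.

\begin{theorem}\label{submod}
For $\lambda,\mu\in\X^{+}$,
\[
\CC[G]_{(\mu)}\subseteq\D(M)\,\CC[G]_{(\lambda)}\iff
\Gamma^{+}(\lambda+\rho)\subseteq\Gamma^{+}(\mu+\rho).
\]
In particular, $\CC[M]$ is a simple $\D(M)$-module. The module $\CC[G]$ has finite
length, equal to the number of distinct sets $\Gamma^{+}(\lambda+\rho)$,
$\lambda\in\X^{+}$.
\end{theorem}
\begin{proof}
Put $\xi=\lambda+\rho$ and $\xi'=\mu+\rho$. We have to decide when
$P_{\mu\lambda}\ne0$ for some $P\in\D(M)$.

Suppose $\Gamma^{+}(\xi)\subseteq\Gamma^{+}(\xi')$. Take $n=1$, and let $V_1$ be
the simple module with extremal weight $\mu-\lambda$. Both $\xi$ and $\xi'$ are
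strictly dominant, so $|w\xi'-\xi|>|\xi'-\xi|$ for $w\ne1$. Thus $\zeta=(\xi,\xi')$
is the only chain related to $\zeta$. By the Brauer--Klimyk formula, $V(\mu)$ occurs
in $V_1\otimes V(\lambda)$. Hence $b^1_{\mu\lambda}\ne0$ for some matrix element
$b^1$. The chain $\zeta$ is not descending, so the polynomial $p_0$ of
Lemma~\ref{cutoff} vanishes on all descending chains. Then $P(p_0)$ is the required
operator.

Conversely, suppose $P\in\D(M)$ and $P_{\mu\lambda}\ne0$. As $G$ is smooth,
$\CC[G]$ is a simple $\D(G)$-module with endomorphism ring $\CC$. By the density
theorem, $\tr(Q_{\lambda\mu}P_{\mu\lambda})\ne0$ for some $Q\in\D(G)$. Choose
$z\in\Z$ with $z(\xi')=1$ which vanishes at all $\xi+\omega\notin W\xi'$, for
$\omega$ in a large finite subset of $\X$. Then $(QzP)^{\natural}(\xi)\ne0$ by
\eqref{natural}. By \eqref{QzP}, $f_{\omega}(\xi)\ne0$ for some $\omega$ with
$\theta=\xi+\omega\in W\xi'$. Lemma~\ref{barrier} now gives
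$\Gamma^{+}(\xi)\subseteq\Gamma^{+}(\theta)$.

If $\alpha>0$ and $\alpha^{\vee}(\theta)<0$, then this inclusion also holds for
$s_{\alpha}\theta$. Indeed, let $\gamma\in\Gamma^{+}(\xi)$. If
$\gamma(\alpha)\ge0$, then $l_{\gamma}(s_{\alpha}\theta)\ge l_{\gamma}(\theta)\ge0$.
If $\gamma(\alpha)<0$, then $l_{s_{\alpha}\gamma}(\xi)>l_{\gamma}(\xi)\ge0$, whence
$l_{\gamma}(s_{\alpha}\theta)=l_{s_{\alpha}\gamma}(\theta)\ge0$. After several such
reflections $\theta$ becomes $\xi'$.

The remaining assertions follow from the first one and \eqref{inside}.
\end{proof}

The \emph{Bernstein--Sato polynomial} of $f\in\CC[M]$ is a generator of the ideal
of all $b\in\CC[s]$ such that $b(s)f^s\in\D(M)[s]f^{s+1}$.

\begin{theorem}\label{cayley}
Let $\psi$ be a character of $G$ which is regular on $M$. Its Bernstein--Sato
polynomial is
\[
\prod_{\gamma\in\Gamma}\ \prod_{j=1}^{\gamma(\psi)}
\bigl(\gamma(\psi)s+\gamma(\rho)+h(\gamma)+j\bigr).
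\]
\end{theorem}
\begin{proof}
In an equation $b(s)\psi^s=P(s)\psi^{s+1}$ we may replace $P$ by its component of
the same $(G\times G)$-type as $\psi^{-1}$. Such operators have the form
$\psi^{-1}z$ with $z\in\Z$. Now $\psi^{-1}z\in\D(M)$ iff $z(\lambda+\rho)=0$
whenever $\lambda\in\X\cap\Sigma$ and $\lambda-\psi\notin\Sigma$. By $(*)$ and
$W$-invariance, this means that $z$ is divisible by
\[
c=\prod_{\gamma\in\Gamma}\ \prod_{j=0}^{\gamma(\psi)-1}(l_{\gamma}-j)\in\Z .
\]
Finally, $\psi^{-1}c$ takes $\psi^{s+1}$ to $c((s+1)\psi+\rho)\,\psi^s$.
\end{proof}

\section{Simplicity}\label{criterion}

Call $\nu\in E$ \emph{generic} if no element of $\Gamma$ and no coroot vanishes at
it. For $\xi\in\ts$ and generic $\nu$, put
\[
e(\xi,\nu)=\prod_{\substack{\gamma\in\Gamma^{+}(\xi)\\ \gamma(\nu)<0}}\gamma\ \cdot
\prod_{\substack{\gamma\in\Gamma^{-}(\xi)\\ \gamma(\nu)>0}}\gamma\ \in\CC[\ts].
\]

\begin{Definition}
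A point $\xi\in\ts$ is \emph{trapped} if $e(\xi,\nu)=0$ in $H_{\xi}$ for every
generic $\nu$.
\end{Definition}

If $\xi$ is regular, then $H_{\xi}=\CC$. In this case $\xi$ is trapped iff no
hyperplane through $0$ has $\Gamma^{+}(\xi)$ strictly on one side and
$\Gamma^{-}(\xi)$ strictly on the other.

\begin{theorem}\label{simple}
The ring $\D(M)$ is simple iff there are no trapped points. More precisely, $\xi$
is trapped iff $\D(M)$ has a nonzero two-sided ideal $I$ such that all elements of
$I\cap\Z$ vanish at $\xi$.
\end{theorem}

The first assertion follows from the second one by the Nullstellensatz.

Note that every nonzero ideal $I$ contains a power of $\chi$. Indeed, taking
commutators with functions shows that $I\cap\CC[M]\ne0$. This ideal of $\CC[M]$ is
stable under $\g\oplus\g$, so it generates the unit ideal of
$\CC[G]=\CC[M][\chi^{-1}]$. Put $I_N=\D(M)\chi^N\D(M)$. The theorem is now reduced
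to Proposition~\ref{trapped} below and Proposition~\ref{free} in the next section.

\begin{proposition}\label{trapped}
If $\xi$ is trapped and $N>2|l_{\gamma}(\xi)|$ for all $\gamma\in\Gamma$, then all
elements of $I_N\cap\Z$ vanish at $\xi$.
\end{proposition}
\begin{proof}
Every element of $I_N\cap\Z$ is a sum of elements $u=(QP)^{\natural}$, where $P$
and $Q\chi^{-N}$ lie in $\D(M)$. By \eqref{socle} and \eqref{QzP}, it suffices to
show that $[f_{\omega}]_{\xi}=0$ for each $\omega$. By Lemma~\ref{barrier},
$f_{\omega}(\xi+y)$ is divisible by the product of the pairwise non-proportional
forms $\gamma(y)$, where $\gamma$ runs over
\[
F=\bigl(\Gamma^{+}(\xi)\cap\Gamma^{-}(\xi+\omega)\bigr)\cup
\bigl(\Gamma^{-}(\xi)\cap\Gamma^{+}(\xi+\omega+N\chi)\bigr).
\]
Put $\nu=\omega+\frac N2\chi$. For $\gamma\in\Gamma^{+}(\xi)\setminus F$ we have
$\gamma(\nu)\ge-l_{\gamma}(\xi)+N/2>0$. For $\gamma\in\Gamma^{-}(\xi)\setminus F$
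we have $\gamma(\nu)<-l_{\gamma}(\xi)-N/2<0$. After a small perturbation $\nu$
becomes generic, and all factors of $e(\xi,\nu)$ belong to $F$. So
$[f_{\omega}]_{\xi}$ is a multiple of $e(\xi,\nu)$, which is zero in $H_{\xi}$.
\end{proof}

The theorem implies a sufficient condition which is easy to check.

\begin{Corollary}
Suppose that
\[
\sum a_{\gamma}h(\gamma)<\sum b_{\gamma}(h(\gamma)+1)
\]
for every nontrivial relation $\sum a_{\gamma}\gamma=\sum b_{\gamma}\gamma$ among
the elements of $\Gamma$ with $a_{\gamma},b_{\gamma}\ge0$ and
$a_{\gamma}b_{\gamma}=0$. Then $\D(M)$ is simple. This is the case if $G$ is a
torus, if $\Gamma$ is linearly independent, or if $2h+1$ is the restriction of a
linear function to~$\Gamma$.
\end{Corollary}
\begin{proof}
If $\xi$ is trapped, then $e(\xi,\nu)\ne1$ for all $\nu$. By Gordan's theorem there
is a relation with $a$ supported on $\Gamma^{+}(\xi)$ and $b$ on
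$\Gamma^{-}(\xi)$. Then
\[
\sum a_{\gamma}h(\gamma)-\sum b_{\gamma}h(\gamma)=
\sum a_{\gamma}l_{\gamma}(\xi)-\sum b_{\gamma}l_{\gamma}(\xi)\ge\sum b_{\gamma},
\]
a contradiction. For the last sentence, evaluate a relation at $\chi$ to see that
$\sum b_{\gamma}>0$. The left side above is $0$ for a torus, and it is
$\frac12(\sum b_{\gamma}-\sum a_{\gamma})$ if $2h+1$ is linear.
\end{proof}

For tori this recovers Musson's theorem \cite{Mus}.

\section{Points which are not trapped}\label{escape}

\begin{proposition}\label{free}
If $\xi$ is not trapped, then for every $N$ there is $u\in I_N\cap\Z$ with
$u(\xi)\ne0$.
\end{proposition}
\begin{proof}
We shall obtain $u$ from Lemma~\ref{ops}. Let
$\Delta'=\{\alpha\mid\alpha^{\vee}(\xi)\in\ZZ\}$, and let $W'$ be the Weyl group of
this root system. It is known \cite[3.4]{Hum} that
\begin{equation}\label{integral}
w\theta-\theta\in\ZZ\Delta\iff w\in W'\qquad(w\in W,\ \theta\in\xi+\X).
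\end{equation}
The group $W'$ preserves $\Gamma'=\Gamma^{+}(\xi)\cup\Gamma^{-}(\xi)$, and it acts
on the Euclidean affine space $\xi+E$ as a finite reflection group. Below,
\emph{walls} and (open) \emph{chambers} refer to this action. A point of $\xi+\X$
lying in a chamber has trivial stabilizer in $W$. The functions $l_{\gamma}$,
$\gamma\in\Gamma'$, are real on $\xi+E$, and we call the hyperplanes
$\{l_{\gamma}=-\frac12\}$ \emph{barriers}.

\emph{Step 1. A ray and its foldings.}
Among the generic $\nu$ with $e(\xi,\nu)\ne0$ in $H_{\xi}$, choose one for which
\[
m=m(\nu)=\#\{\alpha\in\Delta'\mid\alpha^{\vee}(\xi)>0>\alpha^{\vee}(\nu)\}
\]
is minimal. Draw the ray in the direction $\nu$ from a general point very close to
$\xi+\varepsilon\nu$, where $\varepsilon>0$ is small. It meets walls and barriers
one at a time, and it passes through chambers $C_0,\dots,C_m$. Let $s_k$ be the
reflection in the wall between $C_{k-1}$ and $C_k$. Let $A_k$, resp.\ $B_k$, be the
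set of $\gamma\in\Gamma'$ whose barrier is crossed inside $C_k$ with $l_{\gamma}$
decreasing, resp.\ increasing. Then
\begin{equation}\label{e}
e(\xi,\nu)=\prod_{k=0}^m\ \prod_{\gamma\in A_k\cup B_k}\gamma .
\end{equation}

A \emph{folding} is a sequence $(w_0,\dots,w_m)$ with $w_0\in W_{\xi}$ and
$w_k\in\{w_{k-1},w_{k-1}s_k\}$. It is \emph{straight} if all $w_k$ are equal.
Applying $w_k$ to the part of the ray in $C_k$, we get a continuous broken line.
It starts close to $\xi$ and leaves in the direction $w_m\nu$. Two things follow.
\begin{itemize}
\item[(a)] If $\gamma\in\Gamma^{+}(\xi)$ and $\gamma(w_m\nu)<0$, then
$\gamma\in w_kA_k$ for some $k$. If $\gamma\in\Gamma^{-}(\xi)$ and
$\gamma(w_m\nu)>0$, then $\gamma\in w_kB_k$ for some~$k$.
\item[(b)] If the folding is not straight, then $e(\xi,w_m\nu)=0$ in $H_{\xi}$.
\end{itemize}
Indeed, in (a) the broken line has to cross the barrier of $\gamma$ in the
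indicated direction. In (b), the gallery $w_0C_0,\dots,w_mC_m$ starts at a chamber
whose closure contains $\xi$, and two consecutive chambers in it coincide. So it
crosses fewer than $m$ walls, and $m(w_m\nu)<m$.

\emph{Step 2. A chain.}
In each $C_k$ choose a point $\theta_k\in\xi+\X$ at which the elements of $\Gamma$
take pairwise distinct values. Take $\theta_m$ so far in the direction of $\nu$
that $l_{\gamma}(\theta_m)$ and $l_{\gamma}(\theta_m+N\chi)$ have the sign of
$\gamma(\nu)$ for all $\gamma\in\Gamma'$. For $k\ge1$ choose also
$\theta'_k\in C_{k-1}\cap(\xi+\X)$ such that
\begin{equation}\label{near}
|w\theta'_k-\theta'_k|>|s_k\theta'_k-\theta'_k|\qquad
\text{for }w\in W'\setminus\{1,s_k\}.
\end{equation}
To achieve this, add to any point of $C_{k-1}\cap(\xi+\X)$ a long lattice vector
directed into the interior of the common facet of $C_{k-1}$ and $C_k$. Put
\[
\zeta=(\zeta_0,\dots,\zeta_n)=
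(\xi,\ \theta_0,\ \theta'_1,\ s_1\theta'_1,\ \theta_1,\ \dots,\
\theta'_m,\ s_m\theta'_m,\ \theta_m),
\]
and let $V_j$ be the simple module with extremal weight $\zeta_j-\zeta_{j-1}$.
\begin{itemize}
\item[(c)] Every chain related to $\zeta$ is obtained from a unique folding, by
applying $w_k$ to the members of $\zeta$ that lie in $C_k$. Each straight folding
gives a chain of multiplicity~$1$.
\end{itemize}
To see this, suppose that $w\zeta_j-\zeta_{j-1}$ is a weight of $V_j$, where
$w\in W$. Then $w\in W'$ by \eqref{integral}, and
$|w\zeta_j-\zeta_{j-1}|\le|\zeta_j-\zeta_{j-1}|$. For $j=1$ this forces
$w\in W_{\xi}$, because $\xi$ lies in the closure of $C_0$. If $\zeta_{j-1}$ and
$\zeta_j$ lie in one chamber, it forces $w=1$. For the step from $\theta'_k$ to
$s_k\theta'_k$, it forces $w\in\{1,s_k\}$ by \eqref{near}. The first assertion of
(c) follows by induction on $j$. The steps of $w\zeta$, $w\in W_{\xi}$, are
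extremal weights, whence the second assertion.

\emph{Step 3. The operators.}
For $\gamma\in\Gamma$ put
\[
z_{k,\gamma}=\prod_{\gamma'\in W\gamma}\bigl(\gamma'-\gamma(\theta_k)\bigr)\in\Z .
\]
By the choice of $\theta_k$, for any $w\in W$ the polynomial
$y\mapsto z_{k,\gamma}(w\theta_k+y)$ equals $(w\gamma)(y)$ times a polynomial which
does not vanish at $y=0$. Let $\eta_{(k)}$ denote the member of a chain $\eta$ in
the position that $\theta_k$ occupies in $\zeta$. With $p_0$ from
Lemma~\ref{cutoff}, and with $z\in\Z$ to be chosen later, set
\begin{align*}
p(\eta)&=p_0(\eta)\prod_k\prod_{\gamma\in A_k}z_{k,\gamma}(\eta_{(k)}),\\
q(\eta)&=p_0(\eta)\,z(\eta_{(0)})\prod_k\prod_{\gamma\in B_k}z_{k,\gamma}(\eta_{(k)}).
\end{align*}

We claim that $p$ vanishes on every descending flat. In view of Lemma~\ref{cutoff}
and the invariance of $p$, we may assume that the flat contains a chain $\eta$
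related to $\zeta$. Let $(w_k)$ be the folding of $\eta$. The flat is
$\{\eta+y\mid\gamma(y)=0\}$ for some
$\gamma\in\Gamma^{+}(\xi)\cap\Gamma^{-}(w_m\theta_m)$. Then $\gamma(w_m\nu)<0$ by
the choice of $\theta_m$. By (a), $\gamma=w_k\gamma'$ with $\gamma'\in A_k$, and
the factor $z_{k,\gamma'}$ of $p$ vanishes on the flat.

In the same way, $q$ vanishes on every ascending flat. So the element $u$ of
Lemma~\ref{ops} lies in $I_N\cap\Z$.

\emph{Step 4. The value at $\xi$.}
By \eqref{chains}, $[du]_{\xi}$ is the sum of the classes in $H_{\xi}$ of the
polynomials
\[
F_{\eta}(y)=d(\eta_n+y)\,p(\eta+y)\,q(\eta+y)
\]
over the chains $\eta$ starting at $\xi$. If $\eta$ is not related to $\zeta$, then
$F_{\eta}$ vanishes to high order at $0$, and its class is zero. If $\eta$ comes
from a folding $(w_k)$, then $F_{\eta}$ is divisible by all forms in $w_kA_k$ and
$w_kB_k$. By (a), it is divisible by $e(\xi,w_m\nu)$. By (b), its class is zero
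unless the folding is straight.

There remain the chains $w\zeta$, $w\in W_{\xi}$, for which
$F_{w\zeta}(y)=\sgn(w)F_{\zeta}(w^{-1}y)$. By \eqref{e},
\[
F_{\zeta}(y)=e(\xi,\nu)(y)\,g(y)\,z(\theta_0+y),
\]
where $g$ does not depend on $z$ and $g(0)\ne0$. The class of $e(\xi,\nu)g$ is
nonzero, so the ideal it generates in $H_{\xi}$ contains $d_{\xi}$. The point
$\theta_0$ has trivial stabilizer in $W$, so any finite jet at $\theta_0$ is the
jet of an invariant polynomial. Hence we can choose $z$ so that
$F_{\zeta}=d_{\xi}$ in $H_{\xi}$. Since $d_{\xi}$ is skew, we get
$[du]_{\xi}=|W_{\xi}|\,d_{\xi}\ne0$. By \eqref{socle}, $u(\xi)\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{simple}.

\section{Projective compactifications}\label{proj}

Let $X$ be the closure of $G$ in the space of operators of a faithful projective
representation with weight polytope $\PP$, and suppose that $X$ is normal. Each
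dominant vertex $\lambda$ of $\PP$ gives an affine chart
$X_{\lambda}\cong\mathbb{A}^k\times M_{\lambda}$. Here $M_{\lambda}$ is the normal
monoid whose unit group is the Levi subgroup $L$ attached to $\lambda$ and whose
cone $\Sigma$ is the cone of $C\cap\PP$ at $\lambda$. The translates of these
charts cover $X$, and $W_L\Sigma$ is the cone of $\PP$ at $\lambda$
\cite[\S\S9,11]{Tim}.

\begin{theorem}\label{compact}
\begin{enumerate}
\item $\CC[X_{\lambda}]$ is a simple $\D(X_{\lambda})$-module.
\item Let $\Gamma$ be the set of primitive inner normals to the facets of $\PP$
containing $\lambda$. The ring $\D(X_{\lambda})$ is simple iff there are no trapped
points for $\Gamma$ and the root system of $L$.
\item $X$ is smooth iff its sheaf of differential operators is generated by
functions and vector fields.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\D(X_{\lambda})=\D(\mathbb{A}^k)\otimes\D(M_{\lambda})$. The Weyl algebra
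is central simple, and $\CC[\mathbb{A}^k]$ is a simple module over it with
endomorphism ring $\CC$. So (1) and (2) follow from Theorems \ref{submod}
and~\ref{simple}.

The ``only if'' part of (3) is standard. For the converse, recall that the ideal
of the singular locus is stable under all derivations \cite{Sei}. Under our
assumption it is a nonzero $\D(X_{\lambda})$-submodule of $\CC[X_{\lambda}]$, hence
the unit ideal by (1).
\end{proof}

Assertion (3) is Nakai's conjecture for this class of varieties.

\section{Examples}\label{examples}

\begin{Example}
Let $M$ be the space of $n\times n$ matrices and $G=\mathrm{GL}_n$. Then $\Gamma$
consists of the $n$ coordinate forms, and $h=(n-1)/2$. The values of the
$l_{\gamma}$ at $\lambda+\rho$ are $\lambda_i+n-i$. They decrease with $i$, so
Theorem~\ref{submod} shows that $\CC[G]$ is a uniserial module of length $n+1$, in
agreement with \cite{Rai}. For $\psi=\det$, Theorem~\ref{cayley} gives the
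polynomial $(s+1)\cdots(s+n)$ of the Cayley identity.
\end{Example}

\begin{Example}
Let $G=\mathrm{SL}_2\times(\CC^{\times})^2$, with matrix entries $g_{kl}$ and torus
coordinates $x,y$. For $a\ge1$, define a 5-dimensional monoid $M_a$ by
\[
\CC[M_a]=\CC[\,x,\ y,\ x^iy^{a-i}g_{kl}\mid 0\le i\le a,\ 1\le k,l\le2\,]
\subset\CC[G].
\]
Write $\xi=(t,p,q)$, where $t=\alpha^{\vee}(\xi)$ and $p,q$ are the exponents of
$x,y$. The highest weights of $\CC[M_a]$ are all lattice points with $p,q\ge0$ and
$0\le at\le p+q$. So $M_a$ is normal, and $\Gamma$ consists of $p$, $q$ and
$\gamma_{\pm}=p+q\pm at$. The corresponding affine functions are $p$, $q$ and
$l_{\pm}=p+q+a\pm at$.

Up to a scalar, the only linear relation is $\gamma_{+}+\gamma_{-}=2p+2q$. Hence at
a trapped point one of the pairs $\{\gamma_{+},\gamma_{-}\}$, $\{p,q\}$ is
$\Gamma^{+}(\xi)$ and the other is $\Gamma^{-}(\xi)$. Since
$l_{+}+l_{-}=2(p+q+a)$, the only possibility is
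\[
p,q\in\ZZ_{<0},\qquad l_{+},l_{-}\in\ZZ_{\ge0}.
\]
If $t\ne0$, then $H_{\xi}=\CC$, and such a point is trapped. If $t=0$, then
$H_{\xi}=\CC[t]/(t^2)$. For a suitable $\nu$ we have $e(\xi,\nu)=\gamma_{+}$, whose
class $at$ is nonzero, so the point is not trapped.

For $a=1$ the displayed conditions have no solution. For $a=2$ the only solution is
$(0,-1,-1)$, and it is not trapped. For $a\ge3$ the point $(1/a,-1,-1)$ is trapped.
Thus
\[
\D(M_a)\text{ is simple}\iff a\le2,
\]
although $\CC[M_a]$ is a simple $\D(M_a)$-module for every $a$. The case $a=2$
shows that the coinvariant algebra cannot be omitted from the criterion.
\end{Example}

\end{document}
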